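\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[The critical curl-curl problem]{An elementary proof of multiplicity for the critical curl-curl problem}
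\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaczkowski, Mederski, and Schino proved that the equation
\[
\curl\curl\UU=|\UU|^4\UU\qquad\text{in }\R^3
\]
has a sequence of $\SO(2)\times\SO(2)$-symmetric solutions whose energies tend to infinity. We give a short, self-contained proof of this theorem which needs no compact embedding, minimax theorem, symmetric criticality, or decay estimate. An explicit substitution leads to a one-parameter family of initial value problems. A single Pohozaev-type identity shows that the number of zeros is locally constant wherever the energy is infinite. This number tends to infinity at one end of the parameter interval, and the theorem follows by connectedness.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

This note concerns vector fields $\UU\colon\R^3\to\R^3$ that satisfy the \emph{critical curl-curl equation}
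\begin{equation}\label{eq:curl}
\curl\curl\UU=|\UU|^4\UU\qquad\text{in }\R^3,
\end{equation}
a model that comes from the time-harmonic Maxwell equations in a nonlinear medium. Mederski and Szulkin \cite{MeSz} found a solution of least energy, and Gaczkowski, Mederski, and Schino \cite{GMS} found infinitely many solutions. Our purpose is to prove the latter result by elementary means.

We keep the setting of \cite{GMS}. The space $\cD^{1,2}(\R^3,\R^3)$ consists of the fields in $L^6$ whose distributional gradient is in $L^2$. It is normed by $|\nabla\UU|_2$, where $|\cdot|_m$ is the $L^m$-norm, and $\cC_0^\infty(\R^3,\R^3)$ is dense in it. A \emph{solution} to \eqref{eq:curl} is a critical point, on this whole space, of
\[
\cE(\UU):=\frac12\int_{\R^3}|\curl\UU|^2\,dx-\frac16\int_{\R^3}|\UU|^6\,dx.
\]
Write $x=(x_1,x_2,z)$, $r=|(x_1,x_2)|$, and $\R^3_*=\{r>0\}$. The solutions will have the form
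\begin{equation}\label{eq:form}
\UU=u(r,z)\,\ee,\qquad \ee:=\frac1r(-x_2,x_1,0).
\end{equation}
They have a further symmetry, which is expressed through the stereographic projection $\Pi$ of $\mathbb{S}^3\subset\R^4$ and the weight $\varphi$ given by
\[
\Pi^{-1}(x)=\frac{(2x,|x|^2-1)}{1+|x|^2},\qquad \varphi(x)=\sqrt{\frac{2}{1+|x|^2}}.
\]

\begin{Def}[{\cite[Definition 1.1]{GMS}}]\label{def:sym}
The space $\cD_{\SO(2)\times\SO(2)}$ consists of those $\UU\in\cD^{1,2}(\R^3,\R^3)$ for which $\VV:=(\UU/\varphi)\circ\Pi$ satisfies
\[
\VV\bigl(\diag(g_1,g_2)\,\xi\bigr)=\diag(g_1,1)\,\VV(\xi)
\]
for all $g_1,g_2\in\SO(2)$ and a.e.\ $\xi\in\mathbb{S}^3$.
\end{Def}

\begin{Th}[{\cite[Theorem 1.2]{GMS}}]\label{th:main}
Equation \eqref{eq:curl} has solutions $\UU_n\in\cD_{\SO(2)\times\SO(2)}$, $n\ge1$, all of the form \eqref{eq:form}, with $\cE(\UU_n)\to\infty$.
\end{Th}

The proof in \cite{GMS} is variational. It rests on a density theorem for fields of the form \eqref{eq:form}, on the decomposition of equivariant fields from \cite{ABDF} and its compatibility with Definition \ref{def:sym}, and on Ding's compact embedding \cite{Ding}. The solutions then come from the symmetric mountain pass theorem \cite{Rab} and the principle of symmetric criticality \cite{Palais}. None of these is used here. Apart from calculus and integration theory, we need only the contraction principle and uniqueness for regular ordinary differential equations.

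We also recover the consequence drawn in \cite{GMS} for the Schr\"odinger equation
\begin{equation}\label{eq:schr}
-\Delta u+\frac{u}{r^2}=|u|^4u\qquad\text{in }\R^3.
\end{equation}
Its solutions are understood as critical points of
\[
\cJ(u):=\frac12\int_{\R^3}\Bigl(|\nabla u|^2+\frac{u^2}{r^2}\Bigr)dx-\frac16\int_{\R^3}u^6\,dx
\]
on $X:=\{u\in\cD^{1,2}(\R^3):u/r\in L^2(\R^3)\}$.

\begin{Cor}[{\cite[Corollary 1.3]{GMS}}]\label{cor:schr}
Equation \eqref{eq:schr} has solutions $u_n=u_n(r,z)\in X$ such that $\cJ(u_n)\to\infty$ and every $(u_n/\varphi)\circ\Pi$ is $\cO(2)\times\cO(2)$-invariant.
\end{Cor}

Both results are obtained from the substitution
\begin{equation}\label{eq:ansatz}
u=r^{-1/2}w(q),\qquad q:=\frac{1+|x|^2}{2r}\ge1,
\end{equation}
which leads to
\begin{equation}\label{eq:ode}
-\bigl((t^2-1)w'\bigr)'+\tfrac34w=w^5,\qquad t\ge1.
\end{equation}
This reduction is known. The function $q$ is the hyperbolic cosine of the distance from $(r,z)=(1,0)$ in the hyperbolic half-plane $\mathbb{H}^2$, and \eqref{eq:ode} is the radial form of $-\Delta_{\mathbb{H}^2}W+\frac34W=W^5$. The passage from cylindrically symmetric equations to hyperbolic space is taken from Mancini and Sandeep \cite{MaSa} and Castorina, Fabbri, Mancini, and Sandeep \cite{CFMS}. Mederski \cite{Med} has recently used $\mathbb{H}^2$, and the variable $1/q$, to study fields \eqref{eq:form} for the Sobolev--curl quotient with exponent $3/2$. For the Yamabe equation, Fern\'andez and Petean \cite{FePe} constructed nodal solutions with Ding's symmetry by double shooting.

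The existence of infinitely many bound states of \eqref{eq:ode} is known as well, so other proofs of Theorem \ref{th:main} could be assembled from the literature and Section \ref{sec:red} below. Bhakta and Sandeep \cite[Theorems 5.1 and 5.2]{BhSa} obtained such states variationally, from the compact embedding of radial functions, and applied them to Hardy--Sobolev--Maz'ya equations. Badalucco \cite{Bad} obtains radial solutions with any prescribed number of zeros by the shooting scheme of McLeod, Troy, and Weissler \cite{MTW}. That scheme requires a lemma saying that at most one new zero appears near a bound state. It yields $w(t)\to0$, after which finiteness of the energy remains to be shown.

The simplification offered here is Lemma \ref{lem:key}. We shoot directly for the condition $w\in L^6$, and one differential identity shows that the number of zeros is locally constant when this condition fails. No analysis near a bound state and no asymptotics at infinity are then needed. The rescaling that produces many zeros is borrowed from \cite{MTW}; see \cite{BGGV} for its use in hyperbolic space. Sorting radial solutions by the sign of a Pohozaev function is also a classical idea, cf.\ \cite{KNY,YaYo}. The results just discussed are quoted for credit only, and the proofs below do not depend on them.

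Section \ref{sec:red} shows that every smooth solution to \eqref{eq:ode} in $L^6$ gives a solution to \eqref{eq:curl}. Section \ref{sec:ode} constructs such solutions and completes the proofs.

\section{A reduction result}\label{sec:red}

All that we need to know about vector fields is contained in the next statement.

\begin{Prop}\label{prop:red}
Let $w\in\cC^\infty([1,\infty))\cap L^6(1,\infty)$ satisfy \eqref{eq:ode}, and define $u$ and $\UU$ by \eqref{eq:ansatz} and \eqref{eq:form}. Then $\UU\in\cD_{\SO(2)\times\SO(2)}$ is a solution to \eqref{eq:curl} and
\[
\cE(\UU)=\frac{4\pi^2}{3}\int_1^\infty w^6\,dt.
\]
\end{Prop}

\begin{Lem}\label{lem:q}
In $\R^3_*$ we have $r^2|\nabla q|^2=q^2-1$ and $r^2(q_{rr}+q_{zz})=2q$. For every continuous $\Phi\colon[1,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:int}
\int_{\R^3}\frac{\Phi(q)}{r^3}\,dx=4\pi^2\int_1^\infty\Phi(t)\,dt.
\end{equation}
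\end{Lem}

\begin{proof}
The first two identities follow from $q_r=1-q/r$, $q_z=z/r$, and $(r-q)^2+z^2=q^2-1$. The last relation also shows that the level sets $\{q=t\}$ in the half-plane $r>0$ are the circles
\[
r=t+\sqrt{t^2-1}\cos\beta,\qquad z=\sqrt{t^2-1}\sin\beta.
\]
In these coordinates $dr\,dz=r\,dt\,d\beta$. Hence the left-hand side of \eqref{eq:int} equals
\[
2\pi\iint\frac{\Phi(q)}{r^2}\,dr\,dz=2\pi\int_1^\infty\Phi(t)\int_0^{2\pi}\frac{d\beta}{t+\sqrt{t^2-1}\cos\beta}\,dt,
\]
and the inner integral is $2\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
\emph{The equation off the axis.} The function $W:=w(q)$ is smooth in $\R^3_*$. By Lemma \ref{lem:q} and \eqref{eq:ode},
\[
r^2(W_{rr}+W_{zz})=(q^2-1)w''(q)+2qw'(q)=\tfrac34W-W^5.
\]
Since $\Delta u=u_{rr}+u_r/r+u_{zz}$, we get
\[
-\Delta u+\frac{u}{r^2}=r^{-5/2}\Bigl(-r^2(W_{rr}+W_{zz})+\tfrac34W\Bigr)=u^5.
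\]
The unit field $\ee$ depends only on the azimuthal angle and satisfies $\diver\ee=0$, $|\nabla\ee|=1/r$, and $\Delta\ee=-\ee/r^2$. Therefore
\begin{equation}\label{eq:point}
\diver\UU=0,\qquad-\Delta\UU=|\UU|^4\UU,\qquad|\nabla\UU|^2=|\nabla u|^2+\frac{u^2}{r^2}\qquad\text{in }\R^3_*.
\end{equation}

\emph{Integrability.} Multiplying \eqref{eq:ode} by $w$ and integrating gives
\[
(T^2-1)w(T)w'(T)=\int_1^T\Bigl((t^2-1)w'^2+\tfrac34w^2\Bigr)dt-\int_1^Tw^6\,dt.
\]
The first integral stays bounded as $T\to\infty$. Otherwise $ww'>0$ near infinity, so $w^2$ is eventually positive and increasing, contrary to $w\in L^6$. By Lemma \ref{lem:q},
\[
|\UU|^6=\frac{w(q)^6}{r^3},\qquad
\frac{|\UU|^2}{r^2}\le|\nabla\UU|^2\le\frac{2}{r^3}\Bigl((q^2-1)w'(q)^2+w(q)^2\Bigr).
\]
Thus \eqref{eq:int} shows that $|\UU|_6^6=4\pi^2\int_1^\infty w^6\,dt$, and that $\UU/r$ and the pointwise gradient $\nabla\UU$ are in $L^2$.

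\emph{The axis is removable.} Fix a smooth $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\delta:=\chi(r/\delta)$. Then $\nabla\chi_\delta$ is supported in $A_\delta:=\{\delta\le r\le2\delta\}$ and $|\nabla\chi_\delta|\le C/r$. The fields $\chi_\delta\UU$ are smooth in $\R^3$. By dominated convergence, $\chi_\delta\UU\to\UU$ in $L^6$ and $\nabla(\chi_\delta\UU)\to\nabla\UU$ in $L^2$ as $\delta\to0$. Hence $\nabla\UU$ is the distributional gradient, $\UU\in\cD^{1,2}(\R^3,\R^3)$, and $\diver\UU=0$ in $\R^3$.

Let $\phi\in\cC_0^\infty(\R^3,\R^3)$. Testing the second equation in \eqref{eq:point} with $\chi_\delta\phi$, we find
\[
\biggl|\int_{\R^3}\chi_\delta\Bigl(\langle\nabla\UU,\nabla\phi\rangle-|\UU|^4\langle\UU,\phi\rangle\Bigr)dx\biggr|
\le\frac{C|\phi|_\infty}{\delta}\,|A_\delta\cap\supp\phi|^{1/2}\,\|\nabla\UU\|_{L^2(A_\delta)}.
\]
The set $A_\delta\cap\supp\phi$ has measure $O(\delta^2)$, so the right-hand side tends to $0$ and
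\begin{equation}\label{eq:weak}
\int_{\R^3}\langle\nabla\UU,\nabla\phi\rangle\,dx=\int_{\R^3}|\UU|^4\langle\UU,\phi\rangle\,dx.
\end{equation}
As $\diver\UU=0$, the left-hand side of \eqref{eq:weak} equals $\int_{\R^3}\langle\curl\UU,\curl\phi\rangle\,dx$. By density, both equalities hold for all $\phi\in\cD^{1,2}(\R^3,\R^3)$. Thus $\cE'(\UU)=0$, and $\cE(\UU)=\cE(\UU)-\frac12\cE'(\UU)(\UU)=\frac13|\UU|_6^6$ has the stated value.

\emph{Symmetry.} If $\xi=\Pi^{-1}(x)$, then $(\xi_1,\xi_2)=\varphi^2(x_1,x_2)$, and so $1/q=r\varphi^2=|(\xi_1,\xi_2)|$. Consequently
\begin{equation}\label{eq:sphere}
\frac{u(x)}{\varphi(x)}=q^{1/2}w(q),\qquad\VV(\xi)=q^{3/2}w(q)\,(-\xi_2,\xi_1,0),\qquad q=\frac1{|(\xi_1,\xi_2)|}.
\end{equation}
This field does not depend on $(\xi_3,\xi_4)$ and is equivariant under rotations of $(\xi_1,\xi_2)$, as Definition \ref{def:sym} requires.
\end{proof}

\section{The one-dimensional problem}\label{sec:ode}

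We now look for solutions to \eqref{eq:ode} in $L^6$ with a large initial value $w(1)=\eps^{-1/4}$. The change of variables
\begin{equation}\label{eq:scale}
t=1+\eps s,\qquad w(t)=\eps^{-1/4}v(s)
\end{equation}
gives the initial value problem
\begin{equation}\label{eq:ivp}
(pv')'+v^5-\tfrac34\eps v=0\quad\text{for }s\ge0,\qquad v(0)=1,\qquad p(s):=s(2+\eps s),
\end{equation}
which is meaningful also for $\eps=0$.

\begin{Lem}\label{lem:ivp}
Problem \eqref{eq:ivp} has solutions $v_\eps\in\cC^\infty([0,\infty))$, $\eps\in[0,1]$, such that $\eps\mapsto v_\eps$ is continuous into $\cC^1([0,T])$ for every $T>0$. All zeros of $v_\eps$ are simple.
\end{Lem}

\begin{proof}
Let $f_\eps(v):=v^5-\frac34\eps v$ for $|v|\le1$ and $f_\eps(v):=f_\eps(\pm1)$ for $\pm v>1$. This function is odd and $5$-Lipschitz. Hence
\[
(\cK_\eps v)(s):=1-\int_0^s\frac{1}{2+\eps\sigma}\int_0^1f_\eps\bigl(v(\theta\sigma)\bigr)\,d\theta\,d\sigma
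\]
is a contraction with constant $\frac12$ on $\cC([0,T])$ with the norm $\max_se^{-5s}|v(s)|$. It depends continuously on $\eps$, and therefore so does its fixed point $v=v_\eps$. The fixed points for different $T$ agree, and
\begin{equation}\label{eq:vprime}
v'(s)=-\frac{1}{2+\eps s}\int_0^1f_\eps\bigl(v(\theta s)\bigr)\,d\theta,
\end{equation}
which gives the continuity into $\cC^1([0,T])$.

By \eqref{eq:vprime}, $pv'=-\int_0^sf_\eps(v)\,d\sigma$. So for $s>0$ the function $v$ is of class $\cC^2$ and $(pv')'=-f_\eps(v)$. Let $F_\eps$ be the primitive of $f_\eps$ with $F_\eps(0)=0$. Then
\begin{equation}\label{eq:E}
E:=\tfrac12pv'^2+F_\eps(v)\qquad\text{satisfies}\qquad E'=-\tfrac12p'v'^2=-(1+\eps s)v'^2.
\end{equation}
Thus $F_\eps(v)\le E(0)=F_\eps(1)$. Since $F_\eps$ is even and strictly increasing on $[1,\infty)$, we get $|v|\le1$. The truncation is therefore inactive, $v$ is smooth on $[0,\infty)$ by repeated use of \eqref{eq:vprime}, and \eqref{eq:ivp} holds. Finally, the equation is regular for $s>0$, so a double zero would force $v\equiv0$.
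\end{proof}

Let $N(\eps)\in\{0,1,\dots,\infty\}$ be the number of zeros of $v_\eps$.

\begin{Lem}\label{lem:osc}
$N(\eps)\to\infty$ as $\eps\to0$.
\end{Lem}

\begin{proof}
The function $y(\tau):=v_0(e^\tau)$ satisfies $y''=-\frac12e^\tau y^5$. Suppose that $y>0$ on some half-line $[\tau_0,\infty)$. There $y$ is concave and positive, hence nondecreasing. But then $y''\to-\infty$, which contradicts $y'\ge0$. The same applies to $-y$. So $v_0$ has infinitely many zeros, and it changes sign at each of them. By Lemma \ref{lem:ivp}, any finite number of these sign changes persists for small $\eps$.
\end{proof}

\begin{Lem}\label{lem:key}
If $\eps_0\in(0,1)$ and $v_{\eps_0}\notin L^6(0,\infty)$, then $N$ is finite and constant near $\eps_0$.
\end{Lem}

\begin{proof}
For $v=v_\eps$ we have $E=\frac12pv'^2-\frac38\eps v^2+\frac16v^6$. Put
\[
P_\eps:=(1+\eps s)E+\tfrac\eps2\,pvv'.
\]
From \eqref{eq:ivp}, \eqref{eq:E}, and $(1+\eps s)^2=1+\eps p$ we obtain
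\begin{equation}\label{eq:P}
P_\eps'=\eps E-(1+\eps p)v'^2+\tfrac\eps2\bigl(pv'^2+\tfrac34\eps v^2-v^6\bigr)=-v'^2-\tfrac\eps3v^6.
\end{equation}
Since $v_{\eps_0}\notin L^6$, there is $T>0$ with $P_{\eps_0}(T)<0$. For $\eps$ near $\eps_0$ we still have $P_\eps(T)<0$, and so $P_\eps<0$ on $[T,\infty)$ by \eqref{eq:P}. At a zero of $v_\eps$, however, $P_\eps=\frac12(1+\eps s)pv'^2\ge0$. Hence, for these $\eps$, all zeros of $v_\eps$ lie in $(0,T)$.

The function $v_{\eps_0}$ has only simple zeros in $[0,T]$, and none at the endpoints. Their number is therefore finite and is unchanged by small perturbations in $\cC^1([0,T])$. Lemma \ref{lem:ivp} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each $n\ge1$ there is $\eps_n\in(0,1/n)$ with $v_{\eps_n}\in L^6(0,\infty)$. Indeed, otherwise Lemma \ref{lem:key} would make $N$ finite and locally constant, hence constant, on $(0,1/n)$, contrary to Lemma \ref{lem:osc}.

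By \eqref{eq:scale}, $v_{\eps_n}$ corresponds to a smooth solution $w_n\in L^6(1,\infty)$ to \eqref{eq:ode}. Proposition \ref{prop:red} turns $w_n$ into a solution $\UU_n=u_n\ee\in\cD_{\SO(2)\times\SO(2)}$ to \eqref{eq:curl}, with
\[
\cE(\UU_n)=\frac{4\pi^2}{3\sqrt{\eps_n}}\int_0^\infty v_{\eps_n}^6\,ds.
\]
This tends to infinity, because $\eps_n\to0$ and $\int_0^1v_{\eps_n}^6\,ds\to\int_0^1v_0^6\,ds>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schr}]
Let $\UU_n=u_n\ee$ be as above. By \eqref{eq:point}, $\nabla u_n$ and $u_n/r$ are square integrable. Cutting off with $\chi_\delta$ as in Section \ref{sec:red} shows that $u_n\in X$, and also that $\psi\ee\in\cD^{1,2}(\R^3,\R^3)$ for every $\psi\in X$. Since $|\ee|=1$ and $|\nabla\ee|=1/r$,
\[
\langle\nabla\UU_n,\nabla(\psi\ee)\rangle=\langle\nabla u_n,\nabla\psi\rangle+\frac{u_n\psi}{r^2}.
\]
So \eqref{eq:weak} with $\phi=\psi\ee$ says that $\cJ'(u_n)(\psi)=0$. It follows that $\cJ(u_n)=\frac13|u_n|_6^6=\cE(\UU_n)\to\infty$. The invariance is read off from \eqref{eq:sphere}.
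\end{proof}

\end{document}
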